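\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Pic}{{\bf Pic}}
\begin{document}
\title{Osculating spaces and intersecting lines\\ on prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
{\footnotesize
We give a short proof of the theorem of Iliev and Schuhmann that
the Mukai--Umemura threefold is the only smooth prime Fano threefold
without a 1-dimensional family of pairs of intersecting lines.
The proof treats all genera at once. A threefold without such a family
contains a rational normal curve whose osculating 3-spaces are tangent
spaces of the threefold. A comparison of two degrees then gives $g=12$,
and the action of $SL_2$ on the curve extends to the threefold.
}
\end{abstract}

\centerline{\bf \S \ 1. \ Introduction}

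\medskip

{\bf (1.1)} \
We work over $\CC$. Let $X$ be a smooth Fano threefold, that is,
a smooth projective threefold with $-K_X$ ample. Its {\it index} is
the divisibility of $-K_X$ in $\Pic(X)$. We call $X$ {\it prime} if
$H=-K_X$ is very ample and generates $\Pic(X)$. In this case $|H|$
embeds $X$ in $\PP^{g+1}$ with degree $2g-2$, and $g\ge 3$ is the
{\it genus} of $X$.

Because $H$ generates $\Pic(X)$, every hyperplane section of a prime
$X$ is reduced and irreducible. So a surface in $X$ either spans
$\PP^{g+1}$, or is a hyperplane section and spans a $\PP^g$.

\medskip

{\bf (1.2)} \
The proof uses two facts from the theory of prime Fano threefolds.

{\bf (1).} \ $X$ contains a line $l$ (Shokurov [Sho]).
Since $\chi(N_{l/X})=1$, the Hilbert scheme $\HH_X$ of lines on $X$
therefore contains a complete irreducible curve.

{\bf (2).} \ If $g=12$ then $h^{2,1}(X)=0$ (see \S 12.2 in [IP]).

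\medskip

{\bf (1.3)} \
Let $G=SL_2(\CC)$, and let $V_k$ be the $G$-module of binary forms
of degree $k$. The roots of
$\phi=xy(x^{10}-11x^5y^5-y^{10})\in V_{12}$
are the vertices of an icosahedron.
The {\it Mukai--Umemura threefold} is the orbit closure
\[
X'_{22}=\overline{G\cdot[\phi:1]}\ \subset\ \PP(V_{12}\oplus\CC).
\]
It is a smooth prime Fano threefold of genus $12$. Its lines are
pairwise disjoint, and their union is the {\it tangent scroll}
(the surface swept out by the tangent lines) of a rational normal
curve of degree $12$. See [MU], or \S 5 in [CS].

\medskip

{\bf (1.4)} \
Intersecting lines on $X$ were studied in connection with a question
of Peternell.

\medskip

{\bf (Pe) Question.} \
{\sl
Let $Y$ and $X$ be smooth Fano threefolds of Picard number $1$,
of index $2$ and $1$ respectively. Can a morphism $Y\to X$ be
non-constant?
}

\medskip

Such a morphism would be finite and surjective, so that
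$h^{2,1}(X)\le h^{2,1}(Y)\le 21$. By the tables in [IP],
$X$ would be prime with $g\ge 4$. For these $X$, Schuhmann [Sch] showed
that no such morphism exists if $X$ contains a conic of rank $2$,
i.e.\ two distinct lines which meet. Amerik showed that none exists
for $X=X'_{22}$ (see [Sch]). As explained in (1.4) of [IS], the negative
answer to {\bf (Pe)} thus follows from the main theorem of Iliev and
Schuhmann [IS]. We prove that theorem in the slightly more precise form
stated in Proposition 3.3 of [A2].

\medskip

{\bf (B) Proposition.}
{\sl
Let $X\not\cong X'_{22}$ be a smooth prime Fano threefold of any genus
$g\ge 3$, and let $\HH_o\subset\HH_X$ be a complete irreducible curve.
Then the general line of $\HH_o$ meets another line of $\HH_o$.
In particular, there is a 1-dimensional family of conics of rank $2$
on $X$.
}

\medskip

In Section 2 we reduce this to the next statement, which is proved
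in Section 3.

\medskip

{\bf (A) Lemma.}
{\sl
If the tangent scroll of a rational normal curve of degree $g$ lies on
a smooth prime Fano threefold $X$ of genus $g$, then $g=12$ and
$X\cong X'_{22}$.
}

\medskip

{\bf (1.5)} \
In [IS] the genera $3\le g\le 9$ are excluded one at a time,
by computations in Mukai's models for $g=3,4,5,6,8$ and by Iskovskikh's
projections from a line for $g=7,9$. Some cases had appeared in [A1].
For $g=10,12$ the argument of [IS] relies on Prokhorov's theorem [Pr]
that, in these genera, $\HH_X$ has a generically non-reduced component
only for $X'_{22}$. None of these results is used here. The degree count
{\bf (3.2)} excludes all $g\ne 12$ together, and for $g=12$ the extension
of vector fields in {\bf (3.3)} leads directly to the orbit closure in
{\bf (1.3)}. To our knowledge these two arguments are new in this problem.

The other ideas are known, and we include their proofs. The plan of
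Section 2, adjunction on a scroll with a cuspidal edge, is that of \S 2
in [IS]. The normal form {\bf (2.1)} is classical. The conclusion of
{\bf (2.4)} is due to Prokhorov (Lemma 6 in [Pr]), and the cuspidal curves
used there are familiar from work on Green's conjecture (see [EL]).
The description {\bf (3.1)} of the scroll, and the use of finite subgroups
of $G$ in {\bf (3.4)}--{\bf (3.5)}, go back to [MU]. That $X'_{22}$ is
characterized among prime Fano threefolds by its automorphism group is
also known; see [KPS].

\bigskip

\bigskip

\centerline{\bf \S \ 2. \ Lemma (A) $\Rightarrow$ Proposition (B)}

\medskip

{\bf (2.0)} \
The pairs $(l,m)$ of distinct intersecting lines form a symmetric, locally
closed subset of $\HH_o\times\HH_o$. If this subset is infinite then it
contains a curve and dominates $\HH_o$, which gives both conclusions of
{\bf (B)}. So we assume that

\medskip

\centerline{\sl only finitely many pairs of distinct lines of $\HH_o$ meet,}

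\medskip
\noindent
and we show that the surface $R\subset X$ swept out by these lines
satisfies the hypothesis of Lemma {\bf (A)}. We need one local computation.

\medskip

{\bf (2.1) Lemma.}
{\sl
Let $\gamma(s)$ be a holomorphic arc in $\CC^n$ with
$\gamma'(0),\gamma''(0),\gamma'''(0)$ linearly independent.
Let $S$ be the image of the germ at $(0,0)$ of the map
$\nu(s,t)=\gamma(s)+t\gamma'(s)$. Then:

{\bf (i).} \ $S$ is singular along $\gamma$, and its Zariski tangent space
at $\gamma(0)$ is the osculating 3-space
$\langle\gamma'(0),\gamma''(0),\gamma'''(0)\rangle$;

{\bf (ii).} \ a generator of the dualizing sheaf $\omega_S$ pulls back
under $\nu$ to a 2-form with divisor $-2\cdot\{t=0\}$.
}

\medskip

{\bf Proof.}
Use the coordinates $z=s+t$ and $t$. Taylor's formula gives
\[
\nu=\gamma(z-t)+t\gamma'(z-t)
=\gamma(z)-\tfrac12t^2\gamma''(z)+\tfrac13t^3\gamma'''(z)+O(t^4).
\]
There is no term linear in $t$. Separating even and odd powers of $t$,
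we can therefore write $\nu=\Phi(z,t^2,t^3)$ with
$\Phi(z,u,v)=\Phi_0(z,u)+v\Phi_1(z,u)$ holomorphic.
The partial derivatives of $\Phi$ at the origin are
$\gamma'(0)$, $-\frac12\gamma''(0)$, $\frac13\gamma'''(0)$.
So $\Phi$ is an embedding, and it identifies the hypersurface germ
$\{v^2=u^3\}\subset\CC^3$ with $S$. This gives {\bf (i)}.
The dualizing sheaf of the hypersurface is generated by
$dz\wedge du/v$, whose pull-back is $2t^{-2}dz\wedge dt$.
This gives {\bf (ii)}. {\bf q.e.d.}

\medskip

{\bf (2.2) \ $R$ is a tangent scroll.} \
Let $B$ be the normalization of $\HH_o$, let $P\to B$ be the
$\PP^1$-bundle of lines, and let $\nu:P\to R\subset\PP^{g+1}$ be the
natural map. By {\bf (2.0)}, for every $p\in P$ outside finitely many
fibres,
\[
\nu^{-1}(\nu(p))=\{p\}. \tag{$*$}
\]
Since $\nu$ is proper, at such a point the analytic germ $(R,\nu(p))$ is
the image of the germ $(P,p)$. If in addition $\nu$ is an immersion at $p$,
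it is an isomorphism between these germs.

Write $R\sim dH$ with $d\ge 1$, so that $\omega_R=\OO_R(d-1)$.
On a general fibre $F$ of $P\to B$ we have
\[
\deg\,\nu^*\omega_R|_F=d-1,\qquad \deg\,\omega_P|_F=-2. \tag{$**$}
\]
These numbers differ, so $\nu$ fails to be an immersion at some point of
$F$. The locus where $\nu$ is not an immersion thus contains an irreducible
curve $D$ dominating $B$. By $(*)$ its image $C=\nu(D)$ is a curve.

Near a general point of $D$ we can write, in affine coordinates,
$\nu(s,t)=\gamma(s)+tw(s)$. Here $s$ is a coordinate on $B$,
$D=\{t=0\}$, and $\gamma$ is a regular parameterization of $C$.
As $\nu$ is not an immersion along $D$, the vectors $\gamma'(s)$ and $w(s)$
are proportional, and we may take $w=\gamma'$.
Hence $R$ is the tangent scroll of $C$.

\medskip

{\bf (2.3) \ $R$ is a hyperplane section.} \
The curve $C$ has the same span as $R$, of dimension at least $g\ge 3$ by
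{\bf (1.1)}. So $\gamma',\gamma'',\gamma'''$ are independent at a general
point of $C$, and Lemma {\bf (2.1)} describes $R$ there.

At all other points of the corresponding fibre $F$, the map $\nu$ is an
immersion. Indeed, put $\hat\gamma=(1,\gamma)$. In homogeneous coordinates
$\nu$ is $(s,a,b)\mapsto a\hat\gamma(s)+b\hat\gamma'(s)$, and its partial
derivatives span $\langle\hat\gamma,\hat\gamma',b\hat\gamma''\rangle$,
which has dimension $3$ for $b\ne 0$.

Therefore $D\cdot F=1$, and {\bf (2.1)(ii)} gives
$\nu^*\omega_R\cong\omega_P(2D)$ in a neighbourhood of $F$.
Now $(**)$ yields $d-1=-2+2$, i.e.\ $d=1$.

\medskip

{\bf (2.4) \ $C$ is a rational normal curve.} \
Let $Z$ be a general hyperplane section of $R$. It is an integral curve
by Bertini's theorem, and
\[
2p_a(Z)-2=(K_X+2H)\cdot H^2=2g-2.
\]
So $Z$ has at most $g$ singular points. Since $R$ is singular along $C$,
the curve $Z$ is singular at each of the $\deg C$ points of $Z\cap C$.
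Thus $\deg C\le g$. An irreducible curve of degree at most $g$ which
spans $\PP^g$ is a rational normal curve of degree $g$.

Lemma {\bf (A)} now gives $X\cong X'_{22}$, and Proposition {\bf (B)}
follows. {\bf q.e.d.}

\bigskip

\bigskip

\centerline{\bf \S \ 3. \ Proof of Lemma (A)}

\medskip

{\bf (3.1) \ Notation.} \
Let $R\subset X$ be the tangent scroll of a rational normal curve $C$ of
degree $g$. It spans a $\PP^g$, so it is a hyperplane section of $X$ by
{\bf (1.1)}. Identify this $\PP^g$ with the space $\PP(V_g)$ of lines in
$V_g$, in such a way that $C=\{[\ell^g]:\ 0\ne\ell\in V_1\}$.

The osculating $k$-space of $C$ at $[\ell^g]$ is $\PP(\ell^{g-k}V_k)$.
In particular $R$ is the image of
\[
\nu:\PP^1\times\PP^1\to\PP(V_g),\qquad
([\ell],[m])\mapsto[\ell^{g-1}m].
\]
This map is injective, since $g\ge 3$. The class $\nu^*H$ has bidegree
$(g-1,1)$, and $\nu^{-1}(C)$ is the diagonal. The group $G$ acts on $R$
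with two orbits, $C$ and $R-C$.

\medskip

{\bf (3.2) \ The genus is 12.} \
Let $\hat T\subset\CC^{g+2}\otimes\OO_X$ be the rank $4$ bundle whose fibres
are the cones over the projective tangent spaces of $X$. The Euler sequence
\[
0\to\OO_X(-1)\to\hat T\to T_X(-1)\to 0
\]
and the equality $\det T_X=\OO_X(1)$ give $\det\hat T=\OO_X(-3)$.
So $\hat T|_C$ has degree $-3g$.

As $\nu$ is injective, {\bf (2.1)(i)} applies at every point of $C$.
It says that the projective tangent space of $R$ at $[\ell^g]$ is the
3-space $\PP(\ell^{g-3}V_3)$. This lies in the projective tangent space of
$X$, which is also a 3-space because $X$ is smooth. The two spaces
therefore coincide, and the fibre of $\hat T$ at $[\ell^g]$ is
$\ell^{g-3}V_3$. In other words
\[
\hat T|_C\cong\OO_{\PP^1}(3-g)\otimes V_3.
\]
Comparing degrees, we get $-3g=4(3-g)$, that is, $g=12$.

\medskip

{\bf (3.3) \ The action of $G$ extends from $R$ to $X$.} \
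Since $R\sim-K_X$, we have $T_X(-R)\cong\Omega^2_X$, and so there is an
exact sequence
\[
0\to\Omega^2_X\to T_X\to T_X|_R\to 0.
\]
Here $h^0(\Omega^2_X)=h^2(\OO_X)=0$ by Kodaira vanishing, and
$h^1(\Omega^2_X)=0$ by {\bf (1.2)(2)}. Hence the restriction map
$H^0(X,T_X)\to H^0(R,T_X|_R)$ is bijective.

An element $\xi\in\mathfrak{sl}_2$ acts on $\OO_R$ as a derivation.
Composing with $\OO_X\to\OO_R$, we obtain a derivation $\OO_X\to\OO_R$,
which is a section of $T_X|_R$. So exactly one vector field on $X$
preserves the ideal of $R$ and induces $\xi$ on $R$. By uniqueness, this
extension respects brackets.

The space $H^0(X,T_X)$ is the Lie algebra of the linear algebraic group
${\rm Aut}(X)\subset PGL_{14}$. Since $G$ is semisimple and simply
connected, the extended vector fields integrate to an algebraic action of
$G$ on $X$, which restricts to the given action on $R$.

This action is induced by a linear action on $\CC^{14}=H^0(X,-K_X)^*$,
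preserving the hyperplane $V_{12}$ spanned by $R$. On $V_{12}$ it is the
standard action, because it is standard on $R$ and $G$ has no non-trivial
characters. By complete reducibility we have a $G$-equivariant embedding
\[
X\subset\PP(V_{12}\oplus\CC),\qquad R=X\cap\PP(V_{12}).
\]

\medskip

{\bf (3.4) \ $X-R$ is a single orbit.} \
We first check that $R$ is the only irreducible $G$-stable surface in $X$.
Suppose that $S\sim kH$, $k\ge 1$, is another one. Then $S\cap R$ is a
proper closed stable subset of $R$, so it lies in $C$. Hence the divisor
$\nu^*S$ is a multiple of the diagonal. This is impossible, as its bidegree
is $(11k,k)$.

In particular $X-R$ contains no 2-dimensional orbit. The points whose
orbit has dimension at least $2$ form an open subset of $X$, which is
non-empty because it contains $R-C$. So some point $[f:1]\in X-R$ has a
3-dimensional orbit, and its stabilizer $\Gamma\subset G$ is finite.

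The orbit $G/\Gamma$ is an affine open subset of $X$. Every irreducible
component of its complement is therefore a surface, and is $G$-stable since
$G$ is connected. So the complement is $R$, and $X-R\cong G/\Gamma$.

\medskip

{\bf (3.5) \ The form $f$ is icosahedral.} \
We have $\Pic(G/\Gamma)=\Pic(X)/{\bf Z}R=0$. So the line bundle on
$G/\Gamma$ defined by a character $\chi:\Gamma\to\CC^*$ is trivial.
This means that there is an invertible regular function $h$ on $G$ with
$h(ab)=h(a)\chi(b)$ for all $a\in G$, $b\in\Gamma$. Invertible regular
functions on $SL_2$ are constant, so $\chi=1$.

Thus $\Gamma$ has no non-trivial characters. It contains $-1$, because $f$
has even degree, and so it is not solvable. By Klein's list of the finite
subgroups of $SL_2(\CC)$, it is a binary icosahedral group. After moving $f$
in its orbit, we may assume that $\Gamma$ is the group of the icosahedron in
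{\bf (1.3)}.

The twelve vertices form one $\Gamma$-orbit in $\PP^1$, and all other orbits
have $20$, $30$ or $60$ points. The roots of the non-zero form $f\in V_{12}$
are a union of orbits, so they are the vertices. Hence $f=c\phi$ with
$c\ne 0$. Rescaling the last coordinate, we obtain
\[
X=\overline{G\cdot[c\phi:1]}\ \cong\ \overline{G\cdot[\phi:1]}=X'_{22}.
\]
Lemma {\bf (A)} is proved. {\bf q.e.d.}

\end{document}
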